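\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=$(\roman*)$,itemsep=0pt}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\oM}{\overline{M}}

\title{Projectively Induced Extremal Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that projectively induced extremal K\"ahler metrics on compact threefolds are homogeneous, and deduce the Arezzo--Loi--Zuddas conjecture on balanced metrics in dimension three.
\end{abstract}

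\section{Introduction}

A \emph{projectively induced} K\"ahler metric~\cite{Calabi} is the pullback of the Fubini--Study metric by a holomorphic immersion into a finite-dimensional complex projective space. Up to scale, such metrics are dense in every integral K\"ahler class of a compact manifold~\cite{Tian}. They underlie Berezin quantization~\cite{CGR} and the approximation of metrics of constant scalar curvature by balanced metrics~\cite{Donaldson}.

A K\"ahler metric is \emph{extremal} if the $(1,0)$-gradient of its scalar curvature is a holomorphic vector field. For example, K\"ahler--Einstein metrics, and more generally K\"ahler metrics of constant scalar curvature, are extremal. A K\"ahler manifold is \emph{homogeneous} if its holomorphic isometries act transitively. An invariant K\"ahler metric in an integral class on a flag manifold is both extremal and projectively induced~\cite{Takeuchi}.

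It is an old conjecture that flag manifolds give the only compact projectively induced K\"ahler--Einstein manifolds. Loi, Salis and Zuddas~\cite{LSZ} proposed the same conclusion for extremal metrics. In the Einstein case, the scalar curvature is known to be positive~\cite{Hulin}, and the conjecture is known in codimension one~\cite{Chern,Smyth}, in codimension two~\cite{Tsukada}, and, very recently, for surfaces~\cite{LC} and threefolds~\cite{KE3}. For constant scalar curvature, it is known for hypersurfaces~\cite{Kobayashi}.

We settle the conjecture for all extremal metrics on compact threefolds. Denote by $Q^3\subset\bP^4$ the smooth quadric and by $\bF\subset\bP^2\times(\bP^2)^*$ the manifold of incident points and lines.

\begin{Theorem}\label{main}
Let $(M,\omega)$ be a compact connected K\"ahler manifold of complex dimension three. If $\omega$ is extremal and projectively induced, then
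\begin{enumerate}
\item $M$ is biholomorphic to one of
\begin{equation}\label{list}
\bP^3,\qquad Q^3,\qquad \bP^2\times\bP^1,\qquad \bF,\qquad \bP^1\times\bP^1\times\bP^1;
\end{equation}
\item $(M,\omega)$ is homogeneous.
\end{enumerate}
\end{Theorem}

By Calabi's rigidity theorem~\cite{Calabi}, the immersion is then congruent to one of the standard equivariant embeddings. When $\omega$ is Einstein, Theorem~\ref{main} recovers the result of~\cite{KE3}, which we do not use. Without the Einstein condition, the polarization need not be proportional to the canonical class, and it is not clear in advance that $M$ is Fano. Taking products with $\bP^1$ shows that conclusion $(ii)$ also holds for curves and surfaces.

An integral K\"ahler metric is \emph{balanced} if the Bergman density of its polarizing line bundle is constant. If all of its sufficiently large integer multiples are balanced, then it defines a \emph{regular quantization} in the sense of Cahen, Gutt and Rawnsley~\cite{CGR}. Arezzo, Loi and Zuddas~\cite{ALZ} conjectured that a compact K\"ahler manifold with infinitely many balanced multiples is homogeneous. They verified this for curves and for toric K\"ahler--Einstein manifolds of dimension at most four. Theorem~\ref{main} proves their conjecture for threefolds.

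\begin{Theorem}\label{balanced}
Let $(M,\omega)$ be a compact connected K\"ahler manifold of complex dimension three. If $k\omega$ is balanced for infinitely many positive integers $k$, then $(M,\omega)$ is homogeneous and $M$ is one of the manifolds~\eqref{list}.
\end{Theorem}

Our arguments do not settle either conjecture in dimension four or higher.

Roughly speaking, the proof computes the scalar curvature in two ways. Following Calabi~\cite{Calabi}, we polarize the K\"ahler potential to obtain the logarithm of a holomorphic kernel on $M\times\oM$. Near suitable zeros of this kernel, the polarized metric converges after rescaling to an explicit model. This step is a complexified form of the scaling method of several complex variables~\cite{Pinchuk} and of Klembeck's computation~\cite{Klembeck} of curvature at a strictly pseudoconvex boundary. It shows that the scalar curvature is constant and expresses it through orders of vanishing of the kernel. The same constant is also a ratio of intersection numbers. We show that this ratio never exceeds the local value, and that equality forces $M$ to be one of the manifolds~\eqref{list}.

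The remaining sections proceed as follows. In Section~\ref{sec:kernels}, we discuss kernels and their rescalings. In Section~\ref{sec:polar}, we sort the components of the zero set into four types and reduce Theorems~\ref{main} and~\ref{balanced} to Theorem~\ref{key}. In Sections~\ref{sec:three}, \ref{sec:two} and~\ref{sec:one}, we prove Theorem~\ref{key} according to the types which occur.

\section{Projectively induced metrics}\label{sec:kernels}

Let $F(z,w)$ be a nonzero holomorphic function on a product of two domains in $\bC^n$. Set
\[
g_{ij}:=\frac{\partial^2\log F}{\partial z^i\partial w^j}.
\]
We say that $F$ is \emph{nondegenerate} if $\det g\not\equiv0$. In this case we denote the inverse matrix by $g^{ji}$ and define
\[
R[F]:=-g^{ji}\frac{\partial^2\log\det g}{\partial z^i\partial w^j},\qquad
Z[F]:=g^{ji}\frac{\partial R[F]}{\partial w^j}\frac{\partial}{\partial z^i}.
\]
These meromorphic objects do not depend on the coordinates on either factor. They are also unchanged if $F$ is multiplied by a function of $z$ or by a function of $w$.

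Now let $M$ be a compact connected complex threefold, and let $\omega$ be induced by an immersion $[s_0:\dots:s_N]$, where the $s_a$ are sections of an ample line bundle $L$. Let $\oM$ be the conjugate manifold. It has the same points and the same subvarieties as $M$. The \emph{kernel}
\[
F(z,w):=\sum_a s_a(z)\overline{s_a(w)}
\]
is a holomorphic section of $L\boxtimes\overline L$ over $M\times\oM$ with no zeros on the diagonal. On the diagonal, $R:=R[F]$ is the scalar curvature, normalized as the trace of the Ricci form.

The diagonal is totally real of maximal dimension. Hence, if $\omega$ is extremal, then $Z:=Z[F]$ is independent of $w$ and is a holomorphic vector field on $M$. If $Z=0$, then $R$ is constant on $M\times\oM$, and
\begin{equation}\label{average}
-KL^2=\frac R3L^3 .
\end{equation}
Here $K$ is the canonical class and juxtaposition denotes the intersection product. We write $\equiv$ for numerical equivalence. A \emph{general} point of a variety is one outside of a suitable proper closed algebraic subset.

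We need the scalar curvatures of a few model kernels.

\begin{Lemma}\label{models}
Let $c$ and $m$ be positive integers. The following kernels are nondegenerate.
\begin{enumerate}
\item The kernel $\big(z^0+w^0+\sum_{\alpha=1}^{n-1}z^\alpha w^\alpha\big)^c$, for which $R=n(n+1)/c$.
\item A product of nondegenerate kernels in separate variables, for which the values of $R$ add.
\item The kernel $\langle p',\ell\rangle^c\langle p,\ell'\rangle^m$, where $(p,\ell),(p',\ell')\in\bF$, for which
\[
R=\frac2c+\frac2m+\frac4{c+m}.
\]
\item The kernel $\rho^cG(x,x')$ in the variables $z=(\zeta,y,x)$ and $w=(\zeta',y',x')$, where
\[
\rho:=\zeta-\zeta'-\frac{(y-y')^2}{2(x-x')},\qquad \kappa:=\partial_x\partial_{x'}\log G\not\equiv0,
\]
for which
\begin{equation}\label{cone-model}
R=\frac6c+\frac1\kappa\left(\frac1{(x-x')^2}-\partial_x\partial_{x'}\log\kappa\right).
\end{equation}
\end{enumerate}
\end{Lemma}

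\begin{proof}
Item $(ii)$ is immediate. After identifying the conjugate manifold with a projective space or with $\bF$, the kernels in $(i)$ and $(iii)$ are those of invariant metrics. The first is $c$ times the Fubini--Study metric. For the second, apply equation~\eqref{average} with $L=cH_1+mH_2$ and $-K=2H_1+2H_2$, where $H_1^3=H_2^3=0$ and $H_1^2H_2=H_1H_2^2=1$.

In $(iv)$, the mixed Hessian of $\rho$ has rank one. Eliminating first the $\zeta\zeta'$ entry of $g$ and then the $yy'$ entry gives the pivots $c/\rho^2$, $c/(\rho(x-x'))$ and $\kappa$. Therefore $g^{x'x}=1/\kappa$ and, up to an additive constant,
\[
-\log\det g=\frac3c\log(\rho^cG)-\frac3c\log G+\log(x-x')-\log\kappa .
\]
Taking the trace of the mixed Hessian yields equation~\eqref{cone-model}.
\end{proof}

The models arise from $F$ by rescaling. Choose coordinates centered at a point $(z_0,w_0)\in M\times\oM$, and give $z^i$ and $w^i$ the same integer weight $a_i\geq0$. Let $\delta_\varepsilon$ multiply these two coordinates by $\varepsilon^{a_i}$. In local frames for $L$ and $\overline L$, there is an integer $\nu$ such that $\varepsilon^{-\nu}F\circ\delta_\varepsilon$ converges locally uniformly as $\varepsilon\to0$ to a nonzero function $F_0$. We call $F_0$ the \emph{leading part} of $F$.

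\begin{Lemma}\label{rescale}
Suppose that $\omega$ is extremal and $F_0$ is nondegenerate. Then $Z^i(z_0)=0$ whenever $a_i>0$. Moreover, if $Z=0$, then $R[F_0]$ equals the constant $R$.
\end{Lemma}

\begin{proof}
Near a point at which $F_0$ and the determinant of its mixed logarithmic Hessian are nonzero, it holds that
\[
R\circ\delta_\varepsilon\to R[F_0],\qquad \varepsilon^{-a_i}Z^i\circ\delta_\varepsilon\to Z[F_0]^i .
\]
The first limit gives the second assertion. If $a_i>0$, the second limit shows that $Z^i$ vanishes on an open subset of the set where all coordinates of positive weight vanish. Hence $Z^i(z_0)=0$.
\end{proof}

Finally, we recall how the manifolds~\eqref{list} are recognized. Let $A$ be an ample divisor on a smooth projective threefold $M$. The classification of polarized manifolds of sectional genus at most one~\cite[Sections~5, 8 and~12]{Fujita} includes the following statements.
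\begin{enumerate}
\item If $(K+2A)A^2<0$, then $M$ is $\bP^3$, $Q^3$, or a $\bP^2$-bundle over $\bP^1$.
\item If $(K+2A)A^2=0$, then either $M$ is a $\bP^2$-bundle over an elliptic curve, or $-K=2A$ and $A^3\leq8$. In the latter case, $A^3=6$ only for $\bF$ and $(\bP^1)^3$.
\end{enumerate}
We also use the Matsushima--Lichnerowicz theorem~\cite{Lichnerowicz,Matsushima}: on a compact simply connected K\"ahler manifold of constant scalar curvature, the Lie algebra of holomorphic vector fields is the complexification of the Lie algebra of Killing fields. In particular, it is reductive. A $\bP^2$-bundle $\bP(\bigoplus\mO(a_i))$ over $\bP^1$ has a reductive automorphism group only if the $a_i$ are all equal. Together, these facts give the next lemma.

\begin{Lemma}\label{recognize}
Suppose that $\omega$ has constant scalar curvature, and let $A$ be an ample divisor on $M$. Then $M$ is one of the manifolds~\eqref{list} if
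\begin{enumerate}
\item $(K+2A)A^2<0$; or
\item $(K+2A)A^2=0$, the degree $A^3$ is divisible by $6$, and every morphism from $M$ to an elliptic curve is constant.
\end{enumerate}
\end{Lemma}

\section{Polar hypersurfaces}\label{sec:polar}

Write the divisor of the kernel as
\[
\operatorname{div}F=\sum_i m_i\mH_i,
\]
where the $\mH_i\subset M\times\oM$ are distinct irreducible hypersurfaces and $m_i\geq1$.

\begin{Definition}
We call $\mH_i$ a \emph{polar hypersurface} of \emph{multiplicity} $m_i$. The \emph{slices} of a polar hypersurface $\mH$ are the divisors
\[
H(w):=\{z:(z,w)\in\mH\},\qquad H^*(z):=\{w:(z,w)\in\mH\}.
\]
\end{Definition}

Since $\mH$ misses the diagonal, $w\notin H(w)$ and $z\notin H^*(z)$. Thus the slices are divisors for all $w$ and $z$, and we regard both as divisors on $M$. The statements below remain true if the two factors of $M\times\oM$ are exchanged.

\begin{Lemma}\label{fibration}
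Let $\mH$ be a polar hypersurface. Then
\begin{enumerate}
\item all slices of $\mH$ have the same numerical class $H$, which is nef and nonzero;
\item there is a surjective morphism $\pi\colon M\to S$ with connected fibers, $S$ normal and projective, which contracts exactly the curves $C$ with $HC=0$, and $\mH$ is the preimage of an irreducible hypersurface $\mH_S\subset S\times\overline S$; and
\item if $z$ is general and $D$ is a component of $H^*(z)$, then $\pi$ contracts every curve in the set $\{z':D\subset H^*(z')\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The class $c_1(\mO(\mH))$ restricts to zero on the diagonal. Its three K\"unneth components restrict to $[H(w)]$, to $-[H^*(z)]$, and to a class of type $(2,0)+(0,2)$. The last claim holds because $H^{0,1}(\oM)=H^{1,0}(M)$. Hence $[H(w)]=[H^*(z)]$. The slices are nonempty by a dimension count. If $w$ lies on an irreducible curve $C$, then $C\not\subset H(w)$, so $H$ is nef.

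Let $\pi$ be the Stein factorization of the morphism $z\mapsto H^*(z)$ from $M$ to the Hilbert scheme of $\oM$. If an irreducible curve $C$ is contracted, then $H(w)$ misses $C$ for $w\in C$, and so $HC=0$. Conversely, if $HC=0$, then each $H(w)$ either contains or misses $C$. Thus the support of $H^*(z)$ is constant along $C$. Only finitely many divisors have this support and class, so $C$ is contracted. The morphism $w\mapsto H(w)$ contracts the same curves by $(i)$. This proves $(ii)$.

Since $\mH$ is irreducible, the Stein factorization of its normalization over $M$ shows that the components of a general slice are numerically equivalent. Thus $H$ is a positive multiple of $D$. The set in $(iii)$ is disjoint from $D$, because $z'\notin H^*(z')$. Hence $HC=0$ for every curve $C$ in it.
\end{proof}

We denote the objects associated to $\mH_i$ by $H_i$ and $\pi_i\colon M\to S_i$. Note that
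\[
L\equiv\sum_i m_iH_i .
\]

Let $f$ be a local defining function for $\mH$. At a general point of $\mH$, the partial differentials $\partial_zf$ and $\partial_wf$ are nonzero. The \emph{Levi form} is the restriction of $\partial_z\partial_wf$ to $\ker\partial_zf\times\ker\partial_wf$. Its rank is the rank of the map $w\mapsto[\partial_zf(z,w)]$ from $H^*(z)$ to the space $\bP(T_z^*M)$ of lines in $T_z^*M$.

\begin{Definition}
The \emph{type} of $\mH$ is the pair $(d,e)$, where $d:=\dim S$ is the \emph{base dimension} and $e$ is the rank of the Levi form at a general point. If $d=2$, we denote by $\gamma$ a general fiber of $\pi$.
\end{Definition}

\begin{Lemma}\label{types}
The type of a polar hypersurface is $(3,2)$, $(3,1)$, $(2,1)$ or $(1,0)$.
\end{Lemma}

\begin{proof}
Lemma~\ref{fibration}$(ii)$ implies that $e\leq d-1$. If $e=0$, then near a general point of $\mH$ the plane $T_zH(w)$ is independent of $w$. The local branches of the $H(w)$ are then the leaves of a single foliation. Therefore a component of $H^*(z)$ is constant along each leaf, and Lemma~\ref{fibration}$(iii)$ gives $d=1$.
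\end{proof}

Suppose that a hypersurface $\{f=0\}$ in a product of two $n$-manifolds has nondegenerate Levi form at $(z_0,w_0)$. Take $z^0:=f(z,w_0)$ and $w^0:=f(z_0,w)$ as coordinates of weight two, and give the other coordinates weight one. After a linear change of the latter,
\begin{equation}\label{heisenberg}
f=z^0+w^0+\sum_{\alpha=1}^{n-1}z^\alpha w^\alpha+\text{terms of weight at least three}.
\end{equation}

The next lemma supplies our upper bounds for the left side of equation~\eqref{average}.

\begin{Lemma}\label{adjunction}
Let $\mH_i$, $\mH_j$, $\mH_k$ be polar hypersurfaces, not necessarily distinct.
\begin{enumerate}
\item Let $\gamma$ be a general fiber of a morphism with connected fibers from $M$ onto a surface. If $H_i\gamma=H_j\gamma=0$, then $H_iH_j$ is a nonnegative multiple of $\gamma$, and
\[
-KH_iH_j\leq\frac{2H_iH_jL}{L\gamma}.
\]
If equality holds and $H_iH_j\not\equiv0$, then $\gamma$ is rational.
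\item If $d_k=2$ and $(H_i+H_j)\gamma_k>0$, then
\[
-KH_iH_j\leq(H_i+H_j+2H_k)H_iH_j .
\]
\item If $d_i=1$, then $H_i^2\equiv0$. If $d_i=2$, then $H_i^2$ is a positive multiple of $\gamma_i$. If $d_i=3$, then $H_i^3>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Consider the set of $(z,w,w')$ such that $z\in H_i(w)\cap H_j(w')$. It is locally defined by two equations in a manifold of dimension nine, and its fibers over $\mH_i$ and over $\mH_j$ have dimension two. Therefore each of its components has dimension seven and dominates $\mH_i$, $\mH_j$ and $M$. For general $(w,w')$, the intersection $C:=H_i(w)\cap H_j(w')$ is thus empty or a curve. Moreover, each component of $C$ contains a point $z$ for which $(z,w,w')$ is general in one of these seven-dimensional components.

In case $(i)$, each slice either contains or misses a general fiber. Hence every component of $C$ is a general fiber. The claim follows from $-K\gamma=2-2\operatorname{genus}(\gamma)$.

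We next show that $C$ is reduced. Otherwise $T_zH_i(w)=T_zH_j(w')$ at a general point of one of the components above which dominates $\oM\times\oM$. For fixed $z$, the points $w$ and $w'$ vary independently, so this plane depends only on $z$. The two slices are then locally the same leaf of a foliation, contradicting $\dim C=1$. Thus the local complete intersection $C$ is generically reduced, and hence reduced. If it has $r$ irreducible components, then adjunction gives
\[
(K+H_i+H_j)H_iH_j=-2\chi(\mO_C)\geq-2r .
\]

In case $(ii)$, suppose that $\pi_k$ contracts a component of $C$. Then, for general $(z,w)\in\mH_i$, the fiber of $\pi_k$ through $z$ lies in $H_i(w)$. Thus $H_i^*(z)$ is constant along that fiber, and $H_i\gamma_k=0$. Likewise $H_j\gamma_k=0$, a contradiction. Hence $H_k$ has positive degree on each component of $C$, and $r\leq H_iH_jH_k$.

For $(iii)$, take $j=i$. If $d_i=1$, the slices are unions of fibers over a curve. If $d_i\geq2$, a general slice contains a curve not contracted by $\pi_i$, so $C$ is nonempty. The case $d_i=2$ now follows from $(i)$. If $d_i=3$, no component of $C$ is contracted, so $H_iC>0$.
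\end{proof}

The main step in the proofs of our theorems is the following statement.

\begin{Theorem}\label{key}
Let $\omega$ be a projectively induced extremal metric on a compact connected complex threefold $M$. Then $\omega$ has constant scalar curvature, and $M$ is one of the manifolds~\eqref{list}.
\end{Theorem}

Sections~\ref{sec:three}, \ref{sec:two} and~\ref{sec:one} prove Theorem~\ref{key} when the largest base dimension of a polar hypersurface is three, two and one, respectively. Throughout those sections, $\omega$ is extremal.

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{key}, $M$ is a flag manifold and $\omega$ has constant scalar curvature. By the Matsushima--Lichnerowicz theorem, the isometries of $\omega$ include a compact real form of the connected automorphism group of $M$. Such a group acts transitively on a flag manifold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{balanced}]
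A balanced metric is projectively induced by an orthonormal basis of sections. If infinitely many multiples of $\omega$ are balanced, then all coefficients of the Tian--Yau--Zelditch expansion are constant~\cite[Section~2]{ALZ}. In particular, the scalar curvature is constant. Apply Theorem~\ref{main} to a balanced multiple.
\end{proof}

\section{Base dimension three}\label{sec:three}

Let $\mH$ be a polar hypersurface with $d=3$ and multiplicity $c$. Then $H$ is nef and big, and $N:=L-cH$ is nef. By Kawamata--Viehweg vanishing~\cite{Lazarsfeld} and the Riemann--Roch theorem,
\begin{equation}\label{RR}
h^0(K+tH)=\chi(K+tH)=\frac{H^3}6t^3+\frac{KH^2}4t^2+\cdots
\end{equation}
for all integers $t\geq1$, where $H$ is represented by any slice.

\subsection{Type $(3,2)$}

At a general point of $\mH$, equation~\eqref{heisenberg} shows that the leading part of $F$ is a constant multiple of the kernel in Lemma~\ref{models}$(i)$. All weights are positive, so Lemma~\ref{rescale} shows that $Z$ vanishes at a general point of $M$. Hence $Z=0$ and $R=12/c$.

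The cubic polynomial~\eqref{RR} cannot vanish at all of $t=1,2,3,4$. Thus $K+4H$ is pseudoeffective. On the other hand, equation~\eqref{average} reads
\[
(K+4H)L^2+\frac4cNL^2=0 .
\]
Both terms are nonnegative, so both vanish. Therefore $N\equiv0$, the class $H$ is ample, and $(K+2H)H^2=-2H^3<0$. Lemma~\ref{recognize}$(i)$ proves Theorem~\ref{key} in this case.

\subsection{Type $(3,1)$}

We first put $\mH$ in a normal form, using the classical method of characteristics.

\begin{Lemma}\label{normal}
Near a general point $(z_0,w_0)\in\mH$, there are holomorphic functions $\varphi(t;z)$ and $\psi(t;w)$, defined for $t$ near $0$, such that
\begin{enumerate}
\item $(\zeta,y,x):=(\varphi,\varphi_t,\varphi_{tt})|_{t=0}$ and $(\zeta',y',x'):=(\psi,\psi_t,\psi_{tt})|_{t=0}$ are coordinates on $M$ and $\oM$;
\item $\zeta=y=\zeta'=y'=0$ and $x\neq x'$ at $(z_0,w_0)$; and
\item the critical value $f_*(z,w)$ of $t\mapsto\varphi(t;z)-\psi(t;w)$ is a defining function for $\mH$.
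\end{enumerate}
\end{Lemma}

\begin{proof}
Near a general point, the map $(z,w)\mapsto(z,[\partial_zf])$ is a submersion from $\mH$ onto a hypersurface $E$ in the contact manifold $\bP(T^*M)$, and $E\to M$ is a submersion. The local space $\mathcal C$ of characteristic curves of $E$ is a contact manifold of dimension three.

The conormal lift of $H(w)$ is a Legendrian surface in $E$, and hence is a union of characteristics. It projects to a Legendrian curve $\Lambda'_w\subset\mathcal C$. The fiber of $E$ over $z$ is not tangent to such a lift. It therefore projects to a Legendrian curve $\Lambda_z$ which is nowhere tangent to $\Lambda_w'$. By construction, $z\in H(w)$ if and only if $\Lambda_z$ meets $\Lambda'_w$.

Choose Darboux coordinates $(t,u,p)$, with contact form $du-p\,dt$, centered at the image of $(z_0,w_0)$ and such that both families of curves are graphs over $t$. Then $\Lambda_z$ and $\Lambda'_w$ are the one-jets of functions $\varphi(\cdot\,;z)$ and $\psi(\cdot\,;w)$. The maps $(t,z)\mapsto(t,\varphi,\varphi_t)$ and $(t,w)\mapsto(t,\psi,\psi_t)$ are submersions, because the submersion $\mH\to\mathcal C$ factors through each of them. This gives $(ii)$ and $(iii)$.

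Suppose that $d_z\varphi\wedge d_z\varphi_t\wedge d_z\varphi_{tt}$ vanishes identically. Then $\varphi_{tt}$ is a function of $(t,\varphi,\varphi_t)$, so the curves $\Lambda_z$ depend on only two parameters. A component of $H^*(z)$ is then constant along a curve through a general point. By Lemma~\ref{fibration}$(iii)$, this contradicts $d=3$. The same argument applies to $\psi$. Hence $(i)$ holds after moving to a general base point and recentering the Darboux coordinates.
\end{proof}

The set $\{\zeta=y=0\}$ is open in a general fiber of the rational map
\[
\sigma\colon H(w_0)\dashrightarrow\bP(T^*_{w_0}\oM),\qquad z\mapsto[\partial_wf(z,w_0)].
\]
Indeed, $\partial_wf_*=-d_w\psi(t;w)$, where $t$ is the critical point. The Zariski closure of this set is therefore an irreducible curve $\Gamma\subset M$. Define $\Gamma'\subset\oM$ from $\{\zeta'=y'=0\}$ in the same way. Then $\Gamma\times\Gamma'\subset\mH$.

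\begin{Lemma}\label{cone-curvature}
It holds that $Z=0$ and $R=6/c+3/b$ for some integer $b$ with $1\leq b\leq L\Gamma$.
\end{Lemma}

\begin{proof}
In this proof we replace $\Gamma$ and $\Gamma'$ by their normalizations. Give $(\zeta,y,x)$ and $(\zeta',y',x')$ the weights $(2,1,0)$. The leading part of $f_*$ is the function $\rho$ of Lemma~\ref{models}$(iv)$. In particular, along $\Gamma\times\Gamma'$, the plane $\ker\partial_zf$ depends only on $z$ and the plane $\ker\partial_wf$ depends only on $w$.

Choose a rational vector field $v$ along $\Gamma$ which lies in the first plane and is not tangent to $\Gamma$. Choose $v'$ along $\Gamma'$ similarly, and let $n'$ be a rational vector field along $\Gamma'$ which does not lie in the second plane. The quotient
\[
\theta:=\frac{\partial_wf(n')}{\partial_z\partial_wf(v,v')}
\]
does not depend on the local defining function $f$. Hence it is a rational function on $\Gamma\times\Gamma'$. Computing with $f_*$ shows that, near the base point,
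\begin{equation}\label{theta}
\theta=a(z)a'(w)(x-x')
\end{equation}
for some nonzero meromorphic functions $a$ and $a'$. For general $w_1,w_2$ near $w_0$, the rational function $\theta(\cdot,w_1)/\theta(\cdot,w_2)$ is a M\"obius transform of $x$. Therefore $x$ extends to a rational function on $\Gamma$. Likewise $x'$, $a$ and $a'$ extend, and equation~\eqref{theta} holds globally.

Since $F$ vanishes to order $c$ along $\mH$, the derivative
\[
G:=\partial_w^cF(n',\dots,n')
\]
is a well-defined nonzero rational section of $L\boxtimes\overline L$ on $\Gamma\times\Gamma'$. For general $w$, the section $G(\cdot,w)$ of $L$ is holomorphic on $\Gamma$. Fix a component $B$ of the curve $\{x=x'\}$. At a general point of $B$, the denominator of $\theta$ is finite, so equation~\eqref{theta} gives $\partial_wf(n')=0$. Hence $G$ vanishes along $B$, say to order $b\geq1$. Restricting to a general $w$ shows that $b\leq L\Gamma$.

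The function $\kappa:=\partial_x\partial_{x'}\log G$ is rational on $\Gamma\times\Gamma'$. Near a general point of $B$,
\begin{equation}\label{kappa}
\kappa=\frac b{(x-x')^2}+O(1),\qquad \partial_x\partial_{x'}\log\kappa=-\frac2{(x-x')^2}+O(1).
\end{equation}
In particular, $\kappa\not\equiv0$. At $(z_0,w_0)$, the leading part of $F$ is $\rho^cG$, up to a factor depending only on $x'$. It is nondegenerate by Lemma~\ref{models}$(iv)$.

Lemma~\ref{rescale} now shows that $Z$ is tangent to $H(w_0)$ at $z_0$. As the base point is general, $Z\varphi(t;\cdot)=0$ for all $t$. Lemma~\ref{normal}$(i)$ then gives $Z=0$. It follows that the right side of equation~\eqref{cone-model} equals the constant $R$ near the base point, and hence on all of $\Gamma\times\Gamma'$. Evaluating it along $B$ by equation~\eqref{kappa} yields $R=6/c+3/b$.
\end{proof}

\begin{Lemma}\label{cone-numerics}
The following statements hold:
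\begin{enumerate}
\item $H^2P\geq2P\Gamma$ for every nef class $P$;
\item $(K+2H)H^2\geq-2$; and
\item $K+3H$ is pseudoeffective.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $D$ be the component of $H(w_0)$ through $z_0$. The closure of $\sigma(D)$ is the plane curve locally parameterized by $t\mapsto[d_w\psi(t;w_0)]$. It is not a line, by Lemma~\ref{normal}$(i)$. For general $\xi\in T_{w_0}\oM$, the derivative $\partial_wf(\xi)$ is a nonzero section of $\mO(H(w_0))|_D$. It vanishes on at least two general fibers of $\sigma|_D$, each of which contains a curve numerically equivalent to $\Gamma$. Hence $H^2P\geq HDP\geq2P\Gamma$.

Let $C$ be the intersection of two general slices $D_1$ and $D_2$. Kawamata--Viehweg vanishing gives $H^1(\mO(-D_i))=0$ and $H^2(\mO(-D_1-D_2))=0$. The Koszul resolution then gives $h^0(\mO_C)=1$. Thus $(K+2H)H^2=-2\chi(\mO_C)\geq-2$.

The curve $\Gamma$ passes through a general point of $M$, so $H\Gamma\geq1$. By $(i)$, $H^3\geq2$. If $K+3H$ were not pseudoeffective, the polynomial~\eqref{RR} would equal $H^3(t-1)(t-2)(t-3)/6$. Comparing coefficients would give $(K+2H)H^2=-2H^3\leq-4$, contradicting $(ii)$.
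\end{proof}

Lemmas~\ref{cone-curvature} and~\ref{cone-numerics}$(i)$ imply that $R\geq6/c+6/(H^2L)$. Substituting this into equation~\eqref{average} yields
\begin{equation}\label{cone-lower}
-(K+2H)L^2\geq\frac2cNL^2+\frac{2L^3}{H^2L}\geq2cH^2N+4HN^2+\frac{2L^3}{H^2L}.
\end{equation}
On the other hand, expanding $L^2=c^2H^2+2cHN+N^2$ and using Lemma~\ref{cone-numerics}$(ii)$ and $(iii)$ yields
\[
-(K+2H)L^2\leq2c^2+2cH^2N+HN^2 .
\]
Hence $L^3\leq c^2H^2L$. But $L^3-c^2H^2L=NL^2+cNHL$, so $NL^2=0$ and $N\equiv0$. Therefore $H$ is ample, and inequality~\eqref{cone-lower} gives $(K+2H)H^2<0$. Lemma~\ref{recognize}$(i)$ proves Theorem~\ref{key} in this case.

\section{Base dimension two}\label{sec:two}

Suppose that the largest base dimension is two. Among the polar hypersurfaces of base dimension two, let $\mH_1$ have the smallest multiplicity, and set $c:=m_1$. Define
\[
I:=\{i:H_i\gamma_1=0\},\qquad J:=\{j:H_j\gamma_1>0\},\qquad V:=\sum_{i\in I}m_iH_i,\qquad W:=\sum_{j\in J}m_jH_j .
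\]
Then $L\equiv V+W$, the set $J$ is nonempty, $V^3=0$ and $V^2W>0$. We also set
\[
V_2:=\sum_{i\in I}m_iH_i^2,\qquad W_2:=\sum_{j\in J}m_jH_j^2 .
\]
Only hypersurfaces of base dimension two contribute to these two sums. By the choice of $c$, for all nef classes $P$ and $P'$ it holds that
\begin{equation}\label{compare}
cV_2P\leq V^2P,\qquad cW_2P\leq W^2P,\qquad cH_1PP'\leq VPP' .
\end{equation}
Summing the inequalities of Lemma~\ref{adjunction}$(i)$ and $(ii)$, with $k=1$, gives
\begin{subequations}
\begin{align}
-KV^2&\leq2V^2W/(L\gamma_1),\label{VV}\\
-KVW&\leq V_2W+W_2V+2H_1VW,\label{VW}\\
-KW^2&\leq2W_2W+2H_1W^2.\label{WW}
\end{align}
\end{subequations}

For $s\in S_1$, write $\gamma(s):=\pi_1^{-1}(s)$. Let $(s,t)$ be a general point of $\mH_{S_1}$. The Levi form of $\mH_{S_1}$ is nondegenerate there, and $\gamma(s)\times\gamma(t)$ is a product of smooth irreducible curves. It lies in no polar hypersurface other than $\mH_1$. It misses $\mH_i$ for $i\in I\setminus\{1\}$, since that divisor has degree zero on both factors. Consider the divisor
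\[
E_{s,t}:=\sum_{j\in J}m_j\mH_j\big|_{\gamma(s)\times\gamma(t)} .
\]
We call a component of $E_{s,t}$ \emph{horizontal} if it dominates both factors. There are two cases.

\subsection{The divisor $E_{s,t}$ has a horizontal component}

Let $b$ be the multiplicity of such a component. Then $b\leq L\gamma_1$. At a general point of this component, choose coordinates $(z^0,z^1,x)$ and $(w^0,w^1,x')$ as follows. The first two are pulled back from $S_1$ and $\overline{S_1}$ and put a defining function for $\mH_{S_1}$ in the form~\eqref{heisenberg}. The last is chosen so that the component is $\{x+x'=0\}$ in $\gamma(s)\times\gamma(t)$. For the weights $(2b+2,b+1,1)$, the leading part of $F$ is a constant multiple of
\[
(z^0+w^0+z^1w^1)^c(x+x')^b .
\]
The possible base points project to a Zariski dense subset of $M$. Lemmas~\ref{models} and~\ref{rescale} therefore give $Z=0$ and $R=6/c+2/b$. Equation~\eqref{average} becomes
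\[
-KL^2=\left(\frac6c+\frac2b\right)\left(V^2W+VW^2+\frac13W^3\right).
\]
On the other hand, inequalities~\eqref{compare} and~\eqref{VV}--\eqref{WW} imply that
\[
-KL^2\leq\left(\frac6c+\frac2b\right)V^2W+\frac4cVW^2+\frac2cW^3 .
\]
Hence $VW^2=W^3=0$, and every inequality used is an equality. In particular, $\gamma_1$ is rational and $(V-cH_1)VW=0$.

Fix $j\in J$. Then $H_1H_j^2=0$. If $d_j=2$, this would make $\gamma_j$ a fiber of $\pi_1$, contradicting $j\in J$. Thus $d_j=1$, and $H_j$ is a positive multiple of a general fiber $\Sigma$ of $\pi_j$. Equality in Lemma~\ref{adjunction}$(ii)$ gives $-KH_1H_j=3H_1^2H_j$.

The nef class $N:=L-cH_1$ satisfies $NH_1\Sigma=0$, while $H_1^2\Sigma>0$. The Hodge index theorem on $\Sigma$ gives $N|_\Sigma\equiv0$. Hence $N\Sigma L=0$, and the Hodge index theorem on $M$ shows that the nef classes $N$ and $\Sigma$ are proportional. Therefore $A:=H_1+H_j$ is ample. Finally,
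\[
(K+2A)A^2=KH_1^2+2KH_1H_j+6H_1^2H_j=KH_1^2<0 .
\]
Lemma~\ref{recognize}$(i)$ proves Theorem~\ref{key} in this case.

\subsection{The divisor $E_{s,t}$ has no horizontal component}

For each $j\in J$, the restriction of $\mH_j$ to $\gamma(s)\times\gamma(t)$ is now a union of fibers of the two projections. It has positive degree on both factors, so it contains fibers of both kinds.

\begin{Lemma}\label{curves}
Let $j\in J$. Then $d_j=2$, and the curves $C_s:=\pi_j(\gamma(s))\subset S_j$ have the following properties:
\begin{enumerate}
\item for general $s$, there are only finitely many $q\in\overline{S_j}$ with $C_s\times\{q\}\subset\mH_{S_j}$;
\item the curves $C_s$ form a two-dimensional family; and
\item a morphism on $M$ which contracts both $\gamma_1$ and $\gamma_j$ is constant. In particular, $H_i\gamma_j>0$ for all $i\in I$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Some slice $H_j(w)$ contains $\gamma(s)$. If $d_j=1$, then $\gamma(s)$ maps onto $S_j$, which forces $H_j(w)=M$. Hence $d_j=2$.

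If $(i)$ failed, a component of $H_j^*(z)$ would be constant for $z\in\gamma(s)$. By Lemma~\ref{fibration}$(iii)$, this contradicts $j\in J$.

The curves $C_s$ cover a dense subset of $S_j$. If $(ii)$ fails, they are therefore parameterized by a curve $B$. We twice use the following observation. If a nonconstant function on one factor and a nonconstant function on the other are dependent on a hypersurface which dominates both factors, then its Levi form vanishes.

Applied to $\mH_{S_1}$, the observation shows that $(C_s,C_t)$ is a general point of $B\times\overline B$. Thus $\mH_{S_j}$ meets the product of a general pair of curves of the family in a union of fibers. Near a general point $(p,q)$ of $\mH_{S_j}$, the family gives local foliations of both factors. Applied to $\mH_{S_j}$, the observation shows that the leaves through $p$ and $q$ form a general pair. Hence one of these two leaves, times the other point, lies in $\mH_{S_j}$. One of the planes defining the Levi form is then independent of the other variable, so the Levi form of $\mH_{S_j}$ vanishes. This contradicts Lemma~\ref{types}.

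A nonconstant morphism as in $(iii)$ would give a nonconstant rational function on $S_j$ which is constant on a general $C_s$, contradicting $(ii)$. Applying this to $\pi_i$ gives the last claim.
\end{proof}

\begin{Lemma}\label{flag-curvature}
It holds that $Z=0$ and, for every $j\in J$,
\[
R=\frac2c+\frac2{m_j}+\frac4{c+m_j}.
\]
\end{Lemma}

\begin{proof}
Consider the points $(z,w)\in\gamma(s)\times\gamma(t)$ such that
\[
\gamma(s)\times\{w\}\subset\mH_j\qquad\text{and}\qquad\{z\}\times\gamma(t)\subset\mH_j .
\]
For general $(s,t)\in\mH_{S_1}$, they form a nonempty finite set. Let $\mT\subset M\times\oM$ be an irreducible threefold swept out by such points and dominating $\mH_{S_1}$.

By Lemma~\ref{curves}$(i)$ and its counterpart for the other factor, near a general point of $\mT$ we may write $\pi_j(w)=\alpha(s)$ and $\pi_j(z)=\beta(t)$ on $\mT$. The point $\alpha(s)$ determines $C_s$ up to finitely many choices, since $C_s$ is a component of a slice of $\mH_{S_j}$. Lemma~\ref{curves}$(ii)$ thus shows that $\alpha$, and likewise $\beta$, is a local biholomorphism. On $\mT$, each of the pairs
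\[
(\pi_1z,\pi_jz)=(s,\beta(t)),\qquad(\pi_1w,\pi_jw)=(t,\alpha(s)),\qquad(\pi_jz,\pi_jw)=(\beta(t),\alpha(s))
\]
has rank three. Hence $\mT$ dominates $M$, $\oM$ and $\mH_{S_j}$.

We claim that $\mT\not\subset\mH_k$ for $k\neq1,j$. This is clear for $k\in I$. Suppose that $k\in J$ and $\mT\subset\mH_k$. There is no horizontal component, so, after possibly exchanging the factors, $\gamma(s)\times\{w\}\subset\mH_k$ for general $(z,w)\in\mT$. By Lemma~\ref{curves}$(i)$, the point $\pi_k(w)$ is locally a function of $s$, and hence of $\pi_j(w)$. Since $\mT$ dominates $\oM$, the map $\pi_k$ contracts the general fibers of $\pi_j$. Since $\mT$ dominates $\mH_{S_j}$, it follows that $\mH_k\supset\mH_j$, a contradiction.

Let $h(p,\ell)$ be a local defining function for $\mH_{S_j}$. Near a general point of $\mT$, the maps
\[
z\mapsto(p,\ell):=(\pi_jz,\alpha(\pi_1z)),\qquad w\mapsto(p',\ell'):=(\beta(\pi_1w),\pi_jw)
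\]
identify both $M$ and $\oM$ with $\{h=0\}$. Under these identifications, $\mT$ is the diagonal, $\mH_j=\{h(p,\ell')=0\}$ and $\mH_1=\{h(p',\ell)=0\}$. By the claim, $F$ is a unit times $h(p',\ell)^ch(p,\ell')^{m_j}$.

Put $h$ in the form~\eqref{heisenberg}, so that its leading part is $p^0+\ell^0+p^1\ell^1$. Use $(p^0,p^1,\ell^1)$ as coordinates on $\{h=0\}$, with weights $(2,1,1)$. The leading part of $F$ is then a constant multiple of the kernel in Lemma~\ref{models}$(iii)$, written in an affine chart. Since $\mT$ dominates $M$, Lemma~\ref{rescale} completes the proof.
\end{proof}

Lemma~\ref{flag-curvature} shows that the multiplicities $m_j$, $j\in J$, have a common value $m$. Set
\[
\lambda:=\frac1c+\frac1m+\frac2{c+m}.
\]
Equation~\eqref{average} becomes
\begin{equation}\label{flag-average}
-KL^2=2\lambda\left(V^2W+VW^2+\frac13W^3\right).
\end{equation}

Let $i\in I$ and $j\in J$. By Lemma~\ref{curves}$(iii)$, we may apply Lemma~\ref{adjunction}$(ii)$ both with $k=1$ and with $k=j$. Averaging the two inequalities with weights $c$ and $m$ gives
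\[
-KH_iH_j\leq\left(H_i+H_j+\frac{2(cH_1+mH_j)}{c+m}\right)H_iH_j .
\]
Note also that $L\gamma_1\geq m$ and $mW_2V\leq VW^2$, and that $3mW_2W\leq W^3$ because $H_j^3=0$. Together with inequalities~\eqref{compare}, \eqref{VV} and~\eqref{WW}, these yield
\begin{subequations}
\begin{align}
-KV^2&\leq\frac2mV^2W,\label{flag1}\\
-KVW&\leq\left(\frac1c+\frac2{c+m}\right)V^2W+\left(\frac1m+\frac2{c+m}\right)VW^2,\label{flag2}\\
-KW^2&\leq\frac2cVW^2+\frac2{3m}W^3.\label{flag3}
\end{align}
\end{subequations}
Therefore
\[
-KL^2\leq2\lambda(V^2W+VW^2)+\frac2{3m}W^3 .
\]
Comparing with equation~\eqref{flag-average} shows that every inequality used is an equality.

Equality in~\eqref{flag1} implies that $\gamma_1$ is rational and $L\gamma_1=m$. Thus $J$ has one element, say $J=\{2\}$, and $-KH_1^2=2H_1^2H_2$. Equality in~\eqref{flag3} implies that $(V-cH_1)H_2^2=0$ and $-KH_2^2=2H_1H_2^2>0$. Hence $I=\{1\}$, by Lemma~\ref{curves}$(iii)$, and $\gamma_2$ is rational. Equality in the two inequalities averaged to obtain~\eqref{flag2} implies that $H_1^2H_2$ and $H_1H_2^2$ have a common value $r$, and that $-KH_1H_2=4r$.

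The class $A:=H_1+H_2$ is therefore ample, with $A^3=6r$ and $-KA^2=12r$. A morphism from $M$ to an elliptic curve contracts the rational curves $\gamma_1$ and $\gamma_2$, so it is constant by Lemma~\ref{curves}$(iii)$. Lemma~\ref{recognize}$(ii)$ proves Theorem~\ref{key} in this case.

\section{Base dimension one}\label{sec:one}

It remains to consider the case in which every $S_i$ is a curve. If $H_iH_j\not\equiv0$, then $(\pi_i,\pi_j)$ maps $M$ onto a surface. Let $\gamma_{ij}$ be a connected component of a general fiber. Call an ordered triple $(i,j,k)$ \emph{independent} if $H_iH_jH_k>0$. Such triples exist because $L^3>0$.

\begin{Lemma}\label{product-curvature}
It holds that $Z=0$. Moreover, for every independent triple,
\begin{equation}\label{triple}
R\geq\frac2{L\gamma_{jk}}+\frac2{L\gamma_{ik}}+\frac2{L\gamma_{ij}},
\end{equation}
and equality implies that $L\gamma_{jk}=m_i$.
\end{Lemma}

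\begin{proof}
The map $(\pi_i,\pi_j,\pi_k)$ is surjective and generically finite. Choose a component $\mT$ of $\mH_i\cap\mH_j\cap\mH_k$ which dominates $\mH_{S_i}\times\mH_{S_j}\times\mH_{S_k}$. Then $\mT$ dominates $M$ and $\oM$. At a general point $(z_0,w_0)$ of $\mT$, there are centered coordinates $(x^1,x^2,x^3)$ and $(y^1,y^2,y^3)$, pulled back from the three curves, in which the three hypersurfaces are $\{x^a=y^a\}$.

Every polar hypersurface $\mH_l$ through this point contains $\mT$. It is pulled back from a general point of the curve $\mH_{S_l}$, so it is defined by $u_l(x)-u_l(y)$, where $u_l$ is a submersion with the same local fibers as $\pi_l$. Use the weights $(5,4,3)$. Nonlinear terms have weight at least six. Hence the leading part of this defining function is a multiple of $x^a-y^a$, where $a$ is the largest index with $\partial u_l/\partial x^a\neq0$ at $z_0$. The leading part of $F$ is thus a constant multiple of
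\[
(x^1-y^1)^{b_1}(x^2-y^2)^{b_2}(x^3-y^3)^{b_3},\qquad b_a\geq1 .
\]
Lemmas~\ref{models} and~\ref{rescale} give $Z=0$ and $R=2/b_1+2/b_2+2/b_3$.

The three coordinate axes through $z_0$ are open subsets of $\gamma_{jk}$, $\gamma_{ik}$ and $\gamma_{ij}$. If $\mH_l$ contributes to $b_a$, then $\pi_l$ does not contract the $a$-th axis. Therefore $b_1\leq L\gamma_{jk}$, $b_2\leq L\gamma_{ik}$ and $b_3\leq L\gamma_{ij}$, which proves inequality~\eqref{triple}.

If $\mH_l$ contributes to $b_1$, then $du_l$ is proportional to $dx^1$ at the general point $z_0$, and hence identically. Thus $u_l$ is a function of $x^1$, and $l=i$. So $b_1=m_i$, which gives the last assertion.
\end{proof}

In the following sums, $(i,j,k)$ ranges over the independent triples. By Lemma~\ref{adjunction}$(i)$, symmetrization, and inequality~\eqref{triple},
\begin{align*}
-KL^2&\leq\sum m_im_jm_k\,H_iH_jH_k\,\frac2{L\gamma_{ij}}\\
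&=\frac13\sum m_im_jm_k\,H_iH_jH_k\left(\frac2{L\gamma_{jk}}+\frac2{L\gamma_{ik}}+\frac2{L\gamma_{ij}}\right)\leq\frac R3L^3 .
\end{align*}
By equation~\eqref{average}, equality holds throughout.

Fix an independent triple, say $(1,2,3)$. For every permutation $(i,j,k)$ of it, the curve $\gamma_{jk}$ is rational and $L\gamma_{jk}=m_i$. Thus $H_i\gamma_{jk}=1$ and $H_l\gamma_{jk}=0$ for all $l\neq i$. The tangent lines of $\gamma_{12}$, $\gamma_{13}$ and $\gamma_{23}$ span the tangent space at a general point, so a morphism which contracts all three is constant. It follows that there are no further polar hypersurfaces, and that every morphism from $M$ to an elliptic curve is constant.

Set $r:=H_1H_2H_3$. Then $H_jH_k\equiv r\gamma_{jk}$ for $j\neq k$. The class $A:=H_1+H_2+H_3$ is ample, with $A^3=6r$ and $-KA^2=12r$. Lemma~\ref{recognize}$(ii)$ now completes the proof of Theorem~\ref{key}.

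\end{document}
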